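\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\base}{base}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Weak spectral synthesis for hypersurfaces]{Weak spectral synthesis for hypersurfaces \\ of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed set $E\subset\R^n$ is a set of weak spectral synthesis if, for some $N$, every product of $N$ functions in the Fourier algebra which vanish on $E$ is a limit of functions which vanish near $E$. By work of Domar and M\"uller, this holds for hypersurfaces whose second fundamental form has constant rank. For a compact connected hypersurface that hypothesis forces positive curvature.

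We prove weak spectral synthesis for every closed smooth hypersurface whose Gauss map has bounded type. This includes all smooth convex bodies of finite line type, all algebraic hypersurfaces with nonsingular projective closure, and the generic compact hypersurface. For an analytic hypersurface it is enough that no hyperplane is tangent along a curve, and the least $N$ then lies between $\lfloor (n+1)/2\rfloor$ and $3(n-1)/2$. We obtain a corresponding result for complex hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $A(\R^n)$ be the algebra of Fourier transforms of integrable functions, with the norm carried over from $L^1$. A closed set $E\subset\R^n$ determines three closed ideals
$$
J(E)\ \subseteq\ I_\infty(E)\ \subseteq\ I(E).
$$
The largest consists of all $f\in A(\R^n)$ which vanish on $E$. The ideal $I_\infty(E)$ is the closure of the $C_c^\infty$ functions which vanish on $E$, and $J(E)$ is the closure of those which vanish near $E$. One calls $E$ a set of spectral synthesis when $J(E)=I(E)$.

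The circle is such a set \cite{Herz} but the sphere in $\R^3$ is not \cite{Schwartz}. Varopoulos \cite{Varopoulos} showed that for spheres the failure is of finite order: every product of $\lfloor (n+1)/2\rfloor$ functions from $I(S^{n-1})$ lies in $J(S^{n-1})$. In general we set
$$
N(E)\ =\ \inf\bigl\{N\ge 1:\ f_1\cdots f_N\in J(E)\ \text{ for all }\ f_1,\dots,f_N\in I(E)\bigr\}
$$
and, following Warner \cite{Warner}, we call $E$ a set of {\it weak spectral synthesis} when $N(E)<\infty$.

Domar \cite{Domar71} proved that for smooth hypersurfaces with nonvanishing Gaussian curvature,
\begin{equation}\label{smooth-synthesis}
I_\infty(E)\ =\ I(E),
\end{equation}
and this implies $N(E)\le\lfloor (n+1)/2\rfloor$. M\"uller \cite{Muller} extended the result to hypersurfaces whose second fundamental form has constant rank. Guo \cite{Guo92, Guo94} lowered the smoothness in Domar's theorem and simplified the proof of M\"uller's. Closed orbits of groups of affine maps can be treated by averaging over the group; see \cite{KM} and \cite{LT}. (Some of these papers use the words ``weak spectral synthesis'' for the property \eqref{smooth-synthesis}, which is now called smooth synthesis. We always use Warner's meaning.)

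The constant rank hypothesis is very restrictive. A compact hypersurface has a point where the second fundamental form is definite, so the only compact connected examples are the boundaries of convex bodies with positive curvature. Smoothness alone is no substitute for it, since Domar \cite{Domar77} constructed a $C^\infty$ plane curve for which synthesis fails. We know of no earlier general result, valid in all dimensions, which allows the rank to vary.

Here we allow the curvature to vanish and impose only a finite type condition. Hypersurfaces are understood to be nonempty, embedded and without boundary, and $n\ge2$. The {\it Gauss map} of $E$ is the map $p\mapsto T_pE$. A {\it contact curve} is a smooth curve in $E$, with nonvanishing velocity, along which the Gauss map is constant; in other words, one hyperplane is tangent to $E$ along the whole curve.

\begin{theorem}\label{analytic}
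Let $E\subset\R^n$ be a closed real analytic hypersurface which has no contact curve, and let $k=n-1$. Then
\begin{equation}\label{N-bounds}
\lfloor k/2\rfloor+1\ \le\ N(E)\ \le\ \lfloor 3k/2\rfloor,
\end{equation}
and every product of $k$ functions from $I(E)$ lies in $I_\infty(E)$.

The same conclusions hold, with $k=2d-2$, for a closed nonsingular complex hypersurface in $\C^d\simeq\R^{2d}$, $d\ge2$, which has no contact curve.
\end{theorem}

The upper bound in \eqref{N-bounds} is independent of the order to which the curvature vanishes and of the shape of the set where it does so.

For smooth hypersurfaces we need a quantitative hypothesis. We say that $E$ has {\it type at most $m$} if, for every smooth curve $c$ in $E$ with $c'(0)\ne0$, the map $t\mapsto T_{c(t)}E$ has a nonzero derivative at $t=0$ of some order between $1$ and $m$. Type at most $1$ means that the Gaussian curvature does not vanish.

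\begin{theorem}\label{smooth}
If $E\subset\R^n$ is a closed $C^\infty$ hypersurface of type at most $m$, then $N(E)\le C_{n,m}$. Here $C_{n,m}$ depends only on $n$ and $m$.
\end{theorem}

In particular we can treat the convex hypersurfaces of finite line type studied by Bruna, Nagel and Wainger \cite{BNW}.

\begin{corollary}\label{convex}
Let $E$ be the $C^\infty$ boundary of a compact convex body in $\R^n$, and suppose that no line has contact of infinite order with $E$. Then $E$ is a set of weak spectral synthesis. If the boundary of a compact convex body is a real analytic hypersurface, then it satisfies \eqref{N-bounds}.
\end{corollary}

There are also many nonconvex examples.

\begin{proposition}\label{examples}
The following are sets of weak spectral synthesis.

{\rm (a)} The real zero set and the complex zero set of a real polynomial of degree at least two which defines a nonsingular hypersurface in complex projective space.

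{\rm (b)} The regular Fermi surfaces $\{x\in\R^n:\cos x_1+\cdots+\cos x_n=\tau\}$, $\tau\notin n+2\Z$, of the discrete Laplacian.

{\rm (c)} The image of a compact $(n-1)$-manifold under any member of an open dense subset of its $C^\infty$ embeddings in $\R^n$.
\end{proposition}

Theorem \ref{analytic} also gives information about the range of a differential operator on $L^1$. We write $D=-i\nabla$.

\begin{proposition}\label{PDE}
Let $P$ be a real polynomial on $\R^n$ whose gradient does not vanish on its real zero set $E\neq\emptyset$, and suppose that $E$ has no contact curve. If the Fourier transforms of $g_1,\dots,g_{n-1}\in L^1(\R^n)$ vanish on $E$, then $g_1*\cdots*g_{n-1}$ is an $L^1$ limit of functions $P(D)v$ with $v$ in the Schwartz class.
\end{proposition}

Our proofs use Domar's smoothing operator. The new point is to apply it only to pseudomeasures carried by a thin subset of $E$ on which the Gauss map is bi-Lipschitz, while still smoothing in all the directions of $E$. We then exhaust $E$ by finitely many such subsets and spend one factor from $I(E)$ on each, in the same way that one spends factors in proving Warner's theorem on finite unions \cite{Warner}.

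We do not decide whether \eqref{smooth-synthesis} holds under our hypotheses, and for $n\ge3$ we do not find the exact value of $N(E)$. For analytic hypersurfaces which do have contact curves, we only reduce the problem to the closure of the union of those curves; see the Remark in Section \ref{proof-analytic}.

\subsection*{Structure of the paper}
Section \ref{illustration} explains the method on an example and Section \ref{prelims} collects some classical facts. In Section \ref{structural} we state the key proposition and turn it into a bound for $N(E)$ in terms of the length of a chain of closed sets. The chains needed for Theorems \ref{analytic} and \ref{smooth} are constructed in Sections \ref{proof-analytic} and \ref{proof-smooth}. The key proposition is proved in Section \ref{proof-key}, using an oscillatory integral estimate which is proved in Section \ref{proof-osc}. Corollary \ref{convex} and Propositions \ref{examples} and \ref{PDE} are deduced in Section \ref{applications}.

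\subsection*{Notation}
If $f(X)=\int e^{i\zeta\cdot X}g(\zeta)\,d\zeta$, then $\|f\|_A=\|g\|_{L^1}$. The dual of $A(\R^n)$ is the space $PM$ of {\it pseudomeasures}, the tempered distributions with bounded Fourier transform. We write $PM(E)$ for those supported in $E$. For compactly supported $T$ we have $\|T\|_{PM}=\sup_\zeta|\langle T,e^{i\zeta\cdot X}\rangle|$. Both $a\lesssim b$ and $a=O(b)$ mean that $|a|\le Cb$; we indicate what $C$ may depend on when this matters.

\section{An illustration}\label{illustration}

Nothing in this section is used later. Suppose that $E$ is the graph of a function $\psi$ on $\R^k$. Domar's method is to mollify a pseudomeasure $T$ on $E$ at scale $h$ in the variable $x\in\R^k$. This produces measures on $E$, and these annihilate $I(E)$. If they remain bounded in $PM$ as $h\to0$, their limit annihilates $I(E)$ as well.

At a frequency $(\xi,\eta)\in\R^k\times\R$ with $|\eta|\ll h^{-2}$, the mollification acts approximately as multiplication by a bump function of $h(\xi+\eta\nabla\psi(x))$. So we need to control the Fourier algebra norm of bump functions attached to the sublevel sets
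\begin{equation}\label{sublevel}
\bigl\{x:\ |\nabla\psi(x)-v|\le\rho\bigr\},\qquad v=-\xi/\eta,\quad \rho=1/(h|\eta|).
\end{equation}
When the curvature does not vanish these sets are comparable to balls, and the norm of a bump function on a ball does not depend on the radius.

Now take $k=2$ and $\psi(x)=u^2+x_1^4$ with $u=x_2-x_1^2$, so that
$$
\nabla\psi\ =\ (4x_1^3-4x_1u,\ 2u).
$$
For $v=0$ the set \eqref{sublevel} is comparable to $\{|u|\le\rho,\ |x_1|\le\rho^{1/3}\}$. A linear change of variables turns this into the $\delta$-neighbourhood of a unit arc of the parabola, where $\delta=\rho^{1/3}$. Let $\sigma$ be a smooth probability measure on the arc and let $\sigma'$ be its vertical translate by $C\delta$. Since $\widehat\sigma$ decays with exponent $1/2$, we have $\|\sigma-\sigma'\|_{PM}\lesssim\delta^{1/2}$. Hence a function which equals $1$ on the arc and $0$ on its translate has norm $\gtrsim\rho^{-1/6}$ in $A(\R^2)$. The uniform bound is lost.

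We can still argue locally. The curvature vanishes exactly on the curve $Z=\{u=3x_1^2\}$. If $T$ involves no normal derivatives and $f_1\in I(E)$, then Domar's theorem shows that $f_1T$ is supported over $Z$. The part of $E$ over $Z$ has higher codimension, and in higher dimensions we have no synthesis theorem for such sets. But the next function $f_2\in I(E)$ vanishes on all of $E$, so we may mollify $f_1T$ in all directions, exactly as before. Now only the trace of \eqref{sublevel} on $Z$ matters. On $Z$ we have $\nabla\psi=(-8x_1^3,6x_1^2)$, which is an immersion for $x_1\ne0$. Away from the origin the trace is therefore contained in a ball of radius $O(\rho)$, and the uniform bound returns. It follows that $f_2f_1T$ is supported at a single point.

\section{Preliminaries for the proofs of Theorems \ref{analytic} and \ref{smooth}}\label{prelims}

The space $PM$ is a module over $A(\R^n)$, with $\langle fT,g\rangle=\langle T,fg\rangle$ and $\supp (fT)\subseteq\supp f\cap\supp T$. The subspace $C_c^\infty$ is dense in $A(\R^n)$, and $A(\R^n)$ has an approximate identity; see \cite{Rudin}. Since $PM(E)$ is the annihilator of $J(E)$, the Hahn--Banach theorem gives
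\begin{equation}\label{duality}
f\in J(E)\quad\Longleftrightarrow\quad fT=0\ \text{ for all }\ T\in PM(E).
\end{equation}
In the same way, $f\in I_\infty(E)$ as soon as $fT=0$ for every $T\in PM$ which annihilates $I_\infty(E)$.

Let $E$ be a real or complex hypersurface of real dimension $k$ and codimension $l=n-k$, so that $l=1$ or $l=2$. Write $X=(x,y)\in\R^k\times\R^l$. After a rigid motion (a unitary one in the complex case), any given point of $E$ has a neighbourhood $\Omega=U\times U'$, with $U$ and $U'$ open balls, such that
$$
E\cap\Omega\ =\ \{(x,\psi(x)):\ x\in U\}.
$$
Here $\psi$ is smooth, real analytic or holomorphic near $\overline U$, according to the nature of $E$. We call $\Omega$ a {\it patch}. We extend $\psi$ from a neighbourhood of $\overline U$ to an element of $C_c^\infty(\R^k;\R^l)$ and set
$$
w(x,y)\ =\ y-\psi(x).
$$

Let $\gamma:U\to\R^k$ be the gradient of $\psi$, or the complex gradient in the complex case. The Gauss map is $\gamma$ followed by an embedding into the Grassmannian, so contact curves and type can be read off from $\gamma$. For $\eta\in\R^l$ and $x,x'\in U$ we have
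\begin{equation}\label{gradient-identity}
\bigl|\nabla(\eta\cdot\psi)(x)-\nabla(\eta\cdot\psi)(x')\bigr|\ =\ |\eta|\,|\gamma(x)-\gamma(x')|.
\end{equation}
This is obvious when $l=1$. In the complex case $\eta\cdot\psi={\rm Re}(\overline\eta\psi)$, and by the Cauchy--Riemann equations the real gradient of this function is $\eta\overline\gamma$.

Let $\cT$ be the space of pseudomeasures with compact support in $E\cap\Omega$. It is stable under multiplication by smooth functions and by elements of $A(\R^n)$. For $T\in\cT$ we write $\base(T)$ for the projection of $\supp T$ to $U$. We write $wT=0$ to mean that $w_jT=0$ for $1\le j\le l$.

We need three classical lemmas.

\begin{lemma}\label{bump}
Let $u\in C_c^\infty(\R^k)$ be supported in a ball of radius $r$, and suppose that $|\partial^\alpha u|\le Mr^{-|\alpha|}$ for $|\alpha|\le k+1$. Then $\|u\|_{A(\R^k)}\le C_kM$.
\end{lemma}

\begin{proof}
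The norm is invariant under translations and dilations, so we may take the unit ball. Integration by parts then gives $|\widehat u(\xi)|\lesssim M(1+|\xi|)^{-k-1}$.
\end{proof}

The next lemma is the argument of Beurling and Pollard \cite{Pollard}; compare \cite{Domar71}.

\begin{lemma}\label{BP}
If $T\in\cT$ and $\beta$ is a multi-index with $|\beta|>k/2$, then $w^\beta T=0$.
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty(\R^n)$, and let $\chi\in C_c^\infty(\R^l)$ equal $1$ near the origin. For $0<\epsilon\le1$ the function $g_\epsilon=w^\beta g\,\chi(w/\epsilon)$ agrees with $w^\beta g$ near $\supp T$. Its support has measure $O(\epsilon^{l})$, and $|\partial^\alpha g_\epsilon|\lesssim\epsilon^{|\beta|-|\alpha|}$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
$$
\|g_\epsilon\|_A\ \lesssim\ \epsilon^{-n/2}\,\|(1-\epsilon^2\Delta)^ng_\epsilon\|_{L^2}\ \lesssim\ \epsilon^{|\beta|-k/2}.
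$$
Hence $\langle w^\beta T,g\rangle=\langle T,g_\epsilon\rangle\to0$.
\end{proof}

The last one is due to Wiener and Ditkin; see \cite{Rudin}.

\begin{lemma}\label{Ditkin}
If $f\in A(\R^n)$, $T\in PM$ and $f(p)=0$, then $p$ is not an isolated point of $\supp(fT)$.
\end{lemma}

\begin{proof}
Take $p=0$ and write $f(X)=\int(e^{i\zeta\cdot X}-1)g(\zeta)\,d\zeta$ with $g\in L^1$. Let $\chi\in C_c^\infty(\R^n)$ equal $1$ near $0$, and set $\chi_\epsilon(X)=\chi(X/\epsilon)$. By dilation invariance and dominated convergence,
$$
\|f\chi_\epsilon\|_A\ \le\ \int\|(e^{i\epsilon\zeta\cdot X}-1)\chi\|_A\,|g(\zeta)|\,d\zeta\ \to\ 0.
$$
If $0$ were isolated in $\supp(fT)$, then $\chi_\epsilon fT$ would be nonzero and independent of $\epsilon$ for small $\epsilon$. But its norm tends to zero.
\end{proof}

\section{A synthesis statement for regular sets}\label{structural}

Fix a patch. We call a set $Z\subseteq U$ {\it regular} if every point of $Z$ has a neighbourhood $V$ for which there is a $c>0$ with
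\begin{equation}\label{regular}
|\gamma(x)-\gamma(x')|\ \ge\ c\,|x-x'|\qquad\text{for all }\ x,x'\in Z\cap V.
\end{equation}
Subsets of regular sets are regular. The set $Z$ need not be a manifold, and the curvature of $E$ may vanish at every point over $Z$.

\begin{proposition}\label{key}
Let $T\in\cT$. Suppose that $wT=0$ and that $\base(T)$ is regular. Then $fT=0$ for every $f\in I(E)$.
\end{proposition}

The proof is given in Section \ref{proof-key}. To use the proposition, we define a {\it chain of length $L$} to be a sequence of relatively closed sets
$$
U=Z_L\ \supseteq\ Z_{L-1}\ \supseteq\ \cdots\ \supseteq\ Z_0\ \supseteq\ Z_{-1}=\emptyset
$$
for which every difference $Z_j\setminus Z_{j-1}$ is regular.

\begin{corollary}\label{chain}
Suppose that $U$ has a chain of length $L\ge1$, and let $q=\lfloor k/2\rfloor$. Let $T\in\cT$ and $f_1,f_2,\ldots\in I(E)$. Then
$$
f_1\cdots f_{L+q+1}\,T=0,\qquad\text{and}\qquad f_1\cdots f_{L+1}\,T=0\ \ \text{if }\ wT=0.
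$$
If $Z_0$ is finite, then both statements hold with one factor fewer.
\end{corollary}

\begin{proof}
We keep track of the support and of the number of normal derivatives at the same time. Set $Z_j=U$ for $j>L$ and $Z_j=\emptyset$ for $j<0$. For an integer $r$ define
$$
\cF_r\ =\ \bigl\{T\in\cT:\ \base(w^\beta T)\subseteq Z_{r-|\beta|}\ \text{ for every multi-index }\beta\bigr\}.
$$
Lemma \ref{BP} shows that $\cF_{L+q}=\cT$. If $wT=0$ then $T\in\cF_L$. Taking $\beta=0$, we see that $\cF_{-1}=\{0\}$. So the first two statements follow from the inclusion
\begin{equation}\label{descent}
f\cF_r\ \subseteq\ \cF_{r-1}\qquad\text{for }\ f\in I(E).
\end{equation}

To prove \eqref{descent}, fix $T\in\cF_r$ and $\beta$, and set $j=r-|\beta|$. For $\chi\in C_c^\infty(U\setminus Z_{j-1})$ consider $S=\chi(x)w^\beta T$. Each $w_iw^\beta T$ has its base in $Z_{j-1}$, so $wS=0$. Also $\base(S)$ lies in the regular set $Z_j\setminus Z_{j-1}$. Proposition \ref{key} gives $fS=0$. Since $\chi$ is arbitrary, $\base(w^\beta fT)\subseteq Z_{j-1}$, as required.

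With one factor fewer we arrive at an element of $\cF_0$ of the form $fT$ with $f\in I(E)$. If $Z_0$ is finite, its support is a finite subset of $E$, and this is empty by Lemma \ref{Ditkin}.
\end{proof}

\section{Proof of Theorem \ref{analytic}}\label{proof-analytic}

\subsection*{The upper bounds}
Fix a patch. Since $\gamma$ is analytic near $\overline U$, its graph over $U$ is globally subanalytic. We use the following properties of globally subanalytic sets; see \cite{DM}. They are closed under first order definitions. Such a set of dimension $s$ is an analytic submanifold of dimension $s$ once a closed globally subanalytic set of smaller dimension has been removed. A globally subanalytic subset of this submanifold which has dimension $s$ has nonempty interior in it. Finally, such a set of dimension $0$ is finite.

Let $Z\subseteq U$ be relatively closed and globally subanalytic. Let $Z'$ be the set of points of $Z$ which have no neighbourhood $V$ where \eqref{regular} holds for some $c>0$. Then $Z'$ is again relatively closed and globally subanalytic, and $Z\setminus Z'$ is regular. If $Z$ is finite, then $Z'$ is empty. We claim that
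\begin{equation}\label{dimension-drop}
\dim Z'\ <\ \dim Z\qquad\text{whenever }\ \dim Z\ge1.
\end{equation}

Suppose not, and let $s=\dim Z$. Then $Z'$ contains a nonempty set $W$ which is open in $Z$ and is an analytic submanifold of dimension $s$. An immersion is locally bi-Lipschitz, so $\gamma|_W$ has rank less than $s$ at every point. Near a point where this rank is largest, it is constant. By the constant rank theorem the fibres of $\gamma|_W$ near that point are manifolds of positive dimension. This produces a contact curve, and \eqref{dimension-drop} follows.

Set $Z_k=U$ and $Z_{j-1}=Z_j'$. By \eqref{dimension-drop} we have $\dim Z_j\le j$, so this is a chain of length $k$ with $Z_0$ finite. Let $N=k+\lfloor k/2\rfloor=\lfloor 3k/2\rfloor$, and let $f_1,\dots,f_N\in I(E)$ and $T\in PM(E)$. For $\chi\in C_c^\infty(\Omega)$ we have $\chi T\in\cT$, so Corollary \ref{chain} gives $\chi f_1\cdots f_NT=0$. Thus $f_1\cdots f_NT$ vanishes on every patch, and hence it is zero. By \eqref{duality}, $N(E)\le N$.

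Next suppose that $T$ annihilates $I_\infty(E)$. Then $T\in PM(E)$, and $w(\chi T)=0$ because each $w_j\chi g$ with $g\in C_c^\infty$ vanishes on $E$. In this case Corollary \ref{chain} gives $f_1\cdots f_kT=0$. Therefore $f_1\cdots f_k\in I_\infty(E)$.

\subsection*{The lower bound}
This is Schwartz's argument \cite{Schwartz}. Let $q=\lfloor k/2\rfloor$; we may assume that $q\ge1$. As there is no contact curve, the constant rank theorem shows that $D\gamma$ is invertible at some point $x_0\in U$. By \eqref{gradient-identity}, the Hessian of $\eta\cdot\psi$ at $x_0$ is invertible for every $\eta\ne0$.

Let $\sigma$ be a probability measure on $E$ with a smooth density supported close to $(x_0,\psi(x_0))$. The method of stationary phase gives $|\widehat\sigma(\zeta)|\lesssim(1+|\zeta|)^{-k/2}$; see \cite[Chapter VIII]{Stein}. Hence $T=\partial_{y_1}^q\sigma$ belongs to $PM(E)$. Let $f=\chi w_1$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $\supp\sigma$. Then $f\in I(E)$ and $\langle T,f^q\rangle=(-1)^qq!\ne0$. So $N(E)>q$, and Theorem \ref{analytic} is proved.

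\medskip

{\bf Remark}: The proof of the upper bound is local. Let $E$ be any closed set, and let $F\subseteq E$ be a closed set such that $E\setminus F$ is an analytic hypersurface with no contact curve. The proof shows that $f_1\cdots f_NT\in PM(F)$, and therefore
$$
N(E)\ \le\ \lfloor 3k/2\rfloor+N(F).
$$
For an arbitrary closed analytic hypersurface, $F$ can be taken to be the closure of the union of the contact curves. If $F$ is countable, the term $N(F)$ can be omitted by Lemma \ref{Ditkin}, since a nonempty countable closed set has an isolated point. In particular the upper bound in \eqref{N-bounds} persists when $E$ has isolated singularities.

\section{Proof of Theorem \ref{smooth}}\label{proof-smooth}

By Corollary \ref{chain} and the localisation used in the previous section, it suffices to find in every patch a chain whose length depends only on $k$ and $m$. We use iterated Jacobians, in the manner of Boardman \cite{Boardman}.

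We define finite lists $\cG_0\subseteq\cG_1\subseteq\cdots$ of smooth functions on $U$. The list $\cG_0$ consists of the components of $\gamma$. To form $\cG_{j+1}$ we append to $\cG_j$ all the determinants
$$
\det\frac{\partial(g_1,\dots,g_s)}{\partial(x_{i_1},\dots,x_{i_s})},\qquad 1\le s\le k,\quad g_1,\dots,g_s\in\cG_j,\quad 1\le i_1,\dots,i_s\le k.
$$
Repetitions are allowed throughout, so the length of $\cG_j$ depends only on $j$ and $k$.

For $x_0\in U$, let $\cH_j(x_0)$ consist of the components of $\gamma-\gamma(x_0)$ together with those members of $\cG_j$ which vanish at $x_0$.

\begin{lemma}\label{rank}
If $E$ has type at most $m$, then for every $x_0\in U$ the gradients at $x_0$ of the members of $\cH_{km}(x_0)$ span $\R^k$.
\end{lemma}

\begin{proof}
Write $\cH_j=\cH_j(x_0)$, and let $r_j$ be the dimension of the span of the gradients of its members at $x_0$. The sequence $r_j$ is nondecreasing. Suppose that $r_{km}<k$. Then the $k+1$ numbers $r_0,r_m,\dots,r_{km}$ lie in $\{0,\dots,k-1\}$, so for some $j$ and some $r<k$,
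$$
r_j=r_{j+1}=\cdots=r_{j+m}=r.
$$
Choose $g_1,\dots,g_r\in\cH_j$ with independent gradients at $x_0$. Number the coordinates so that $\partial(g_1,\dots,g_r)/\partial(x_1,\dots,x_r)$ is invertible at $x_0$, and define a vector field by
$$
Yu\ =\ \det\frac{\partial(g_1,\dots,g_r,u)}{\partial(x_1,\dots,x_r,x_{r+1})}.
$$
When $r=0$ this means $Y=\partial/\partial x_1$. The coefficient of $\partial/\partial x_{r+1}$ in $Y$ is nonzero at $x_0$, so $Y(x_0)\ne0$.

Let $u\in\cH_i$ with $j\le i<j+m$. Each of $g_1,\dots,g_r,u$ differs from a member of $\cG_i$ by a constant, so $Yu\in\cG_{i+1}$. Moreover $Yu(x_0)=0$ because $r_i=r$. Thus $Yu\in\cH_{i+1}$. Starting from the components of $\gamma-\gamma(x_0)$, we conclude that
$$
Y^s\gamma(x_0)\ =\ 0\qquad\text{for }\ 1\le s\le m.
$$
So the first $m$ derivatives of $\gamma$ along the integral curve of $Y$ through $x_0$ vanish at $x_0$. This contradicts the hypothesis on the type.
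\end{proof}

Let $L$ be the length of the list $\cG_{km}$. For $0\le j\le L$, let $Z_j$ be the set of points of $U$ at which at most $j$ members of this list are nonzero. These sets are relatively closed and increasing, and $Z_L=U$. Set $Z_{-1}=\emptyset$.

Let $x_0\in Z_j\setminus Z_{j-1}$. The $j$ members which are nonzero at $x_0$ remain nonzero on a neighbourhood $V$ of $x_0$. Hence all the other members vanish identically on $Z_j\cap V$. Let $H$ be the map whose components are the members of $\cH_{km}(x_0)$. By Lemma \ref{rank} it is an immersion at $x_0$. After shrinking $V$ we obtain
$$
|\gamma(x)-\gamma(x')|\ =\ |H(x)-H(x')|\ \ge\ c\,|x-x'|\qquad\text{for }\ x,x'\in Z_j\cap V.
$$
So $Z_j\setminus Z_{j-1}$ is regular, and we have a chain of length $L$. This proves Theorem \ref{smooth} with $C_{n,m}=L+\lfloor k/2\rfloor+1$.

\section{Proof of Proposition \ref{key}}\label{proof-key}

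Using a finite partition of unity in $x$, we may assume that $K=\base(T)$ is nonempty and that, for some $c>0$,
\begin{equation}\label{bi-Lipschitz}
|\gamma(x)-\gamma(x')|\ \ge\ c\,|x-x'|\qquad\text{for all }\ x,x'\in K.
\end{equation}

For a function $g$ on $\R^n$ write $g^\sharp(x)=g(x,\psi(x))$. We regard functions of $x$ as functions on $\R^n$ which do not depend on $y$. If $g$ is smooth, Taylor's formula gives $g-g^\sharp=\sum_jw_jg_j$ with smooth $g_j$. Since $wT=0$ and $T$ has compact support,
\begin{equation}\label{restriction}
\langle T,g\rangle\ =\ \langle T,g^\sharp\rangle\qquad\text{for all }\ g\in C^\infty(\R^n).
\end{equation}

Fix $\varphi\in C_c^\infty(\R^k)$, supported in the unit ball, with integral $1$. Let $0<h\le1$ be smaller than the distance from $K$ to the boundary of $U$. As in \cite{Domar71}, define $\mu_h$ by
$$
\langle\mu_h,g\rangle\ =\ \Bigl\langle T,\ \int g^\sharp(x+hs)\,\varphi(s)\,ds\Bigr\rangle\ =\ \int g^\sharp(z)\,\tau_h(z)\,dz,
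$$
where $\tau_h(z)=\langle T,h^{-k}\varphi((z-x)/h)\rangle$. The function $\tau_h$ is smooth and has compact support in $U$, so $\mu_h$ is a finite measure carried by $E$. For smooth $g$ the inner integral converges to $g^\sharp$ in $C^\infty$. Hence, by \eqref{restriction}, $\mu_h\to T$ as distributions when $h\to0$.

We shall prove that
\begin{equation}\label{uniform-bound}
\sup_h\|\mu_h\|_{PM}\ <\ \infty.
\end{equation}
Since $C_c^\infty$ is dense in $A(\R^n)$, this implies that $\langle\mu_h,g\rangle\to\langle T,g\rangle$ for every $g\in A(\R^n)$. Then for $f\in I(E)$ and $g\in A(\R^n)$,
$$
\langle fT,g\rangle\ =\ \lim_{h\to0}\int fg\,d\mu_h\ =\ 0,
$$
which is the proposition.

For $\zeta=(\xi,\eta)\in\R^k\times\R^l$ we set
$$
\Phi(x)\ =\ \xi\cdot x+\eta\cdot\psi(x)\qquad\text{and}\qquad b(x)\ =\ \int e^{i\Phi(x+hs)}\varphi(s)\,ds,
$$
so that $\langle\mu_h,e^{i\zeta\cdot X}\rangle=\langle T,b\rangle$. The next lemma says that close to $K$, and up to a character of $\R^n$, the function $b$ behaves like a bump function on a single ball. In the lemma and in the rest of this section, implicit constants may depend on $\psi$, $\varphi$, $K$ and $c$, but not on $\zeta$ or $h$.

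\begin{lemma}\label{osc}
Assume \eqref{bi-Lipschitz}. For every $\zeta\in\R^n$ and $0<h\le1$ there exist $x_*\in K$, $0<r\le1$ and $\kappa\in\{0,1\}$ such that the function $a=e^{-i\kappa\Phi}b$ satisfies
\begin{equation}\label{symbol}
|\partial^\alpha a(x)|\ \lesssim\ r^{-|\alpha|}\Bigl(1+\frac{|x-x_*|}{r}\Bigr)^{-k-1}
\end{equation}
whenever $\dist(x,K)\le r$ and $|\alpha|\le k+1$.
\end{lemma}

Let us deduce \eqref{uniform-bound}. Fix a lattice $\Lambda\subset\R^k$ and a function $\chi\in C_c^\infty(\R^k)$, supported in the ball of radius $1/2$ about the origin, whose translates by $\Lambda$ sum to $1$. Set $\chi_\nu(x)=\chi(x/r-\nu)$, and let $\Lambda_K$ be the finite set of $\nu\in\Lambda$ for which $\supp\chi_\nu$ meets $K$. The functions $\chi_\nu$ with $\nu\in\Lambda_K$ sum to $1$ near $K$. By \eqref{restriction},
$$
\langle T,b\rangle\ =\ \sum_{\nu\in\Lambda_K}\bigl\langle T,\ \chi_\nu a\,e^{i\kappa\Phi}\bigr\rangle\ =\ \sum_{\nu\in\Lambda_K}\bigl\langle T,\ \chi_\nu(x)a(x)\,e^{i\kappa\zeta\cdot X}\bigr\rangle .
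$$
Expanding $\chi_\nu a$ by Fourier inversion on $\R^k$, we see that each term is at most $\|T\|_{PM}\|\chi_\nu a\|_{A(\R^k)}$ in absolute value. For $\nu\in\Lambda_K$, every point of $\supp\chi_\nu$ is within distance $r$ of $K$, so \eqref{symbol} holds on this support. Lemma \ref{bump} now gives
$$
|\langle T,b\rangle|\ \lesssim\ \|T\|_{PM}\sum_{\nu\in\Lambda}\bigl(1+|\nu-x_*/r|\bigr)^{-k-1}\ \lesssim\ \|T\|_{PM}.
$$
This is \eqref{uniform-bound}, so Proposition \ref{key} follows from Lemma \ref{osc}.

\section{Proof of Lemma \ref{osc}}\label{proof-osc}

Write $\lambda=|\eta|$. Since $\psi\in C_c^\infty$, every derivative of $\Phi$ of order at least two is $O(\lambda)$ on $\R^k$. Let $x_*$ be a point at which $|\nabla\Phi|$ attains its minimum over $K$. By \eqref{gradient-identity} and \eqref{bi-Lipschitz}, for every $x'\in K$,
$$
2|\nabla\Phi(x')|\ \ge\ |\nabla\Phi(x')-\nabla\Phi(x_*)|\ \ge\ c\lambda\,|x'-x_*|.
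$$
Comparing a point $x$ with a nearest point of $K$, we find a constant $C_0$ such that, for every $r>0$,
\begin{equation}\label{gradient-lower}
|\nabla\Phi(x)|\ \ge\ \frac c2\,\lambda\bigl(|x-x_*|-C_0r\bigr)\qquad\text{whenever }\ \dist(x,K)\le2r.
\end{equation}
This is the only use of \eqref{bi-Lipschitz}. We consider two cases.

\medskip

{\bf Case 1}: $\lambda h^2\le1$. We take $\kappa=1$ and $r=1/\max(1,\lambda h)$. Then
$$
a(x)\ =\ \int e^{i\theta(x,s)}\varphi(s)\,ds,\qquad\theta(x,s)\ =\ \Phi(x+hs)-\Phi(x).
$$
For $|\alpha|\ge1$ we have
$$
\partial_x^\alpha\theta(x,s)\ =\ \eta\cdot\bigl(\partial^\alpha\psi(x+hs)-\partial^\alpha\psi(x)\bigr).
$$
For $|s|\le1$ this function and each of its $s$-derivatives are $O(\lambda h)=O(r^{-1})$. Since $r\le1$, it follows that $\partial_x^\alpha e^{i\theta}=p_\alpha e^{i\theta}$, where $p_\alpha$ and each of its $s$-derivatives are $O(r^{-|\alpha|})$.

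Next write $\theta(x,s)=hs\cdot\nabla\Phi(x)+R(x,s)$. By Taylor's formula, $R$ and each of its $s$-derivatives are $O(\lambda h^2)=O(1)$ for $|s|\le1$. Thus
$$
\partial^\alpha a(x)\ =\ \int e^{ihs\cdot\nabla\Phi(x)}\,\bigl[p_\alpha(x,s)\,e^{iR(x,s)}\,\varphi(s)\bigr]\,ds,
$$
and the function of $s$ in square brackets has $C^{k+1}$ norm $O(r^{-|\alpha|})$. Integration by parts gives
\begin{equation}\label{case-one}
|\partial^\alpha a(x)|\ \lesssim\ r^{-|\alpha|}\bigl(1+h|\nabla\Phi(x)|\bigr)^{-k-1}.
\end{equation}

Now let $\dist(x,K)\le r$. If $\lambda h\le1$, then $r=1$ and $|x-x_*|=O(1)$, so \eqref{case-one} implies \eqref{symbol}. If $\lambda h>1$, then $\lambda h=1/r$ and \eqref{gradient-lower} gives
$$
1+h|\nabla\Phi(x)|\ \gtrsim\ 1+|x-x_*|/r.
$$
Again \eqref{case-one} implies \eqref{symbol}.

\medskip

{\bf Case 2}: $\lambda h^2>1$. We take $\kappa=0$ and $r=h$, so that $a=b$. Since $b$ is a convolution, we can let the derivatives fall on $\varphi$:
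\begin{equation}\label{case-two}
\partial^\alpha b(x)\ =\ (-h)^{-|\alpha|}\int e^{i\Phi(x+hs)}\,\partial^\alpha\varphi(s)\,ds.
\end{equation}
Let $\dist(x,K)\le h$ and set $t=|x-x_*|/h$. If $t\le2(1+C_0)$, the trivial bound for this integral gives \eqref{symbol}.

Suppose that $t>2(1+C_0)$, and let $\phi(s)=\Phi(x+hs)$. For $|s|\le1$ we have $\dist(x+hs,K)\le2h$, so \eqref{gradient-lower} gives
$$
|\nabla\phi(s)|\ \ge\ \frac c2\,\lambda h^2(t-1-C_0)\ \ge\ \frac c4\,\lambda h^2t.
$$
Every derivative of $\phi$ of order at least two is $O(\lambda h^2)$. Hence the vector field $\nabla\phi/|\nabla\phi|^2$ and each of its derivatives are $O((\lambda h^2t)^{-1})$ on the unit ball. Integrating by parts $k+1$ times along this vector field, we find that the integral in \eqref{case-two} is
$$
O\bigl((\lambda h^2t)^{-k-1}\bigr)\ =\ O(t^{-k-1}).
$$
This gives \eqref{symbol} and completes the proof of Lemma \ref{osc}.

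\section{Some applications}\label{applications}

\subsection*{Proof of Corollary \ref{convex}}
The order of contact of a tangent line is upper semicontinuous on the compact unit tangent bundle of $E$, so it is bounded by some integer $d$. We show that $E$ has type at most $d-1$.

Near a given point, write $E$ as the graph over its tangent plane of a convex function $\psi\ge0$ with $\psi(0)=0$ and $\nabla\psi(0)=0$. For a unit vector $v$, let $Q_v$ be the Taylor polynomial of degree $d$ of $t\mapsto\psi(tv)$. No $Q_v$ is zero, so by compactness the largest coefficient of $Q_v$ in absolute value is bounded below uniformly in $v$. The equivalence of norms on polynomials of degree at most $d$ then gives $\max_{[0,t]}|Q_v|\gtrsim t^d$ for $0<t\le1$. By convexity $\psi(tv)$ increases for $t\ge0$. Hence for small $t>0$,
$$
\psi(tv)\ =\ \max_{0\le s\le t}\psi(sv)\ \ge\ \max_{[0,t]}|Q_v|-O(t^{d+1})\ \gtrsim\ t^d .
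$$

Suppose that $c$ is a curve with $c(0)=0$, $c'(0)\ne0$ and $\nabla\psi(c(t))=O(|t|^d)$. Integrating, we get $\psi(c(t))=O(|t|^{d+1})$, which contradicts the last display. So the type is at most $d-1$ and Theorem \ref{smooth} applies.

Now let $E$ be the real analytic boundary of a compact convex body. A line with contact of infinite order would lie in $E$ by analytic continuation, and this is impossible as $E$ is compact. So $E$ has finite type. In particular it has no contact curve, and Theorem \ref{analytic} applies. \qed

\subsection*{Proof of Proposition \ref{examples}}
We may assume that the sets in question are nonempty.

(a) Let $\widetilde P$ be the homogenisation of the polynomial. By hypothesis its partial derivatives, which are forms of positive degree, have no common zero in complex projective space. They therefore define a morphism from projective space to itself with finite fibres. This morphism sends a point of the hypersurface to its tangent hyperplane. By Euler's identity the real and complex affine zero sets are nonsingular, and the finiteness of the fibres shows that neither contains a contact curve. Theorem \ref{analytic} applies.

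(b) The critical values of $\sum\cos x_i$ lie in $n+2\Z$, so the level set is an analytic hypersurface. Along a contact curve $x(s)$ we would have $\sin x_i(s)=t(s)v_i$ for a fixed unit vector $v$ and a smooth function $t$. This function is not constant, since the curve is not. Hence for suitable signs $\epsilon_i$, the identity
$$
\sum_{i=1}^n\epsilon_i\sqrt{1-v_i^2t^2}\ =\ \tau
$$
holds on a subinterval of $\{|t|<1/\max_i|v_i|\}$. The left side is analytic on this whole interval, so the identity also holds at $t=0$. Then $\tau=\sum\epsilon_i\in n+2\Z$, a contradiction. Theorem \ref{analytic} applies.

(c) Let $k=n-1$. Call the $(m+1)$-jet of $\psi$ at a point {\it bad} if there is a curve $c$ through that point, with $v=c'(0)\ne0$, such that
\begin{equation}\label{bad}
\frac{d^j}{dt^j}\,(\partial_i\psi)(c(t))\Big|_{t=0}\ =\ 0\qquad\text{for }\ 1\le i\le k,\ \ 1\le j\le m.
\end{equation}
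The bad jets form a semialgebraic set. We may parametrise $c$ by one of the coordinates, and then its $m$-jet depends on $(k-1)m$ parameters. For a fixed jet of $c$, the equations \eqref{bad} are $km$ linear conditions on the jet of $\psi$. They are independent, because their terms of highest order $\partial_i\partial_v^j\psi$ are independent. So the set of bad jets has codimension at least $m$, and so does its closure.

The same bound holds for the corresponding set of jets of immersions, since passing from the jet of an immersion to the jet of its graphing function is a submersion. Take $m=n>k$. By Thom's transversality theorem, the embeddings whose jets avoid this closed set at every point are dense. They form an open set because the manifold is compact. Their images have type at most $n$, and Theorem \ref{smooth} applies. \qed

\subsection*{Proof of Proposition \ref{PDE}}
By Theorem \ref{analytic}, the product $\widehat g_1\cdots\widehat g_{n-1}$ is a limit in $A(\R^n)$ of functions $u_j\in C_c^\infty$ which vanish on $E$. Since $\nabla P\ne0$ on $E$, each $u_j/P$ extends to a function in $C_c^\infty$. This is the Fourier transform of a Schwartz function $v_j$, and $P(D)v_j\to g_1*\cdots*g_{n-1}$ in $L^1$. \qed

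\end{document}
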